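# A converse to Fano's inequality, and the minimax rate of regression without a variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the minimax error of mean regression when the response has only a $p$-th moment, $1<p\le2$. One geometric formula covers every bounded convex class, every design distribution and every failure probability between $2^{-n}$ and $1/8$. The formula follows from a general theorem: for an affine Hilbert-valued parameter of a dominated convex model, Fano's lower bound is tight up to a power of the *doubly* logarithmic covering number. A weaker version holds for every norm. We also find the exact worst-case exponent of Huber regression in the setting of Feng and Wu, and determine when it is optimal.

Logarithms are in base 2. Entropy $H$ and divergence $\mathrm{KL}$ are in bits. Throughout, $1<p\le 2$ and $\kappa=p/(p-1)$.

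## 1. The problem and previous work

Feng and Wu [1] ask how well $f^\star=\mathbb E[Y\mid X]$ can be learned when only $\mathbb E|Y|^p$ is bounded. For a bounded class containing $f^\star$, with sup-norm entropy $O(\eta^{-q})$, they show that tuned Huber regression has squared $L_2$ error $O(n^{-1/(\kappa(1+q))})$. This leaves two questions. What is the best possible error for a given class? Does Huber regression attain it?

The strongest results we know are the following.

- Least squares and Huber estimators are analysed under entropy bounds in [2–5]. Ding, Li and Xue [5] allow infinite variance. These works do not determine the minimax rate of a general class.
- For linear regression with a conditional $p$-th moment, optimal rates are known [6, 7].
- Li and Neykov [8] determine the minimax rate, up to constants, for every bounded star-shaped class with known design. Their answer is Le Cam's equation for the local $L_2$ entropy. They require a bounded *conditional variance*.

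Without that requirement, the distance that controls testing is no longer the $L_2$ distance in which error is measured. General minimax theory does not cover this situation. It characterizes the risk when the loss matches the testing distance [9–11], when the target is a scalar affine functional of a convex model [12–14], and for special convex sets under Gaussian noise [15]. For general convex models, Chen et al. [16] determine the sample complexity up to polynomial factors.

## 2. Results

### A converse to Fano's inequality

A *convex model* consists of a convex set $\Theta$, an affine map $\theta\mapsto P_\theta$ into probability measures, and an affine map $T$ from $\Theta$ into a normed space. It is *dominated* if all $P_\theta$ have densities with respect to one $\sigma$-finite measure. For $n$ i.i.d. observations, let
$$R_n=\inf_{\hat T}\sup_\theta \mathbb E_\theta\|\hat T-T(\theta)\|.$$
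Estimators may be randomized. Define the *Fano radius*
$$\omega_n=\sup\Big\{\min_{1\le i<j\le M}\|T(\theta_i)-T(\theta_j)\|:\ M\ge2,\ \theta_0,\dots,\theta_M\in\Theta,\ n\max_i\mathrm{KL}(P_{\theta_i}\|P_{\theta_0})\le\log M\Big\}.$$

**Theorem 1.** Consider a dominated convex model. Suppose that $T(\Theta)$ is covered by $\mathcal N<\infty$ closed balls of radius $\omega_n<\infty$, and put $L=\lceil\log\log\max(\mathcal N,4)\rceil$. If the norm is Hilbertian, then
$$\frac{\omega_n}{64}\le R_n\le 80\,L^{3/2}\,\omega_n .$$
For an arbitrary norm, $\omega_n/64\le R_n\le 2^{C\sqrt L}\omega_n$, with $C$ universal.

Suppose that $\sup_\theta\mathrm{KL}(P_\theta\|P_{\theta_0})\le B$ for some $\theta_0$ and $B\ge1$. A maximal packing then gives $\mathcal N\le2^{\lceil nB\rceil}$, so $L=O(\log(2nB))$ in any dimension. Section 6 shows that a factor $\sqrt L$ is unavoidable.

### The minimax rate for every convex class

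Fix a design distribution $\mu$, a number $v>1$, and a convex class $\mathcal F$ of measurable functions with values in $[-1,1]$. Write $\|\cdot\|_r$ for the $L_r(\mu)$ norm. Consider all laws with $X\sim\mu$ and $f^\star\in\mathcal F$ that satisfy one of the following conditions.

| Model | Moment condition | Index $r$ |
|---|---|---|
| U, as in [1] | $\mathbb E\lvert Y\rvert^p\le v^p$ | $r=1$ |
| C | $\mathbb E[\lvert Y\rvert^p\mid X]\le v^p$ a.s. | $r=\kappa$ |

Let $R_{n,t}$ be the infimum of all $\beta$ for which some estimator satisfies $\Pr(\|\hat f-f^\star\|_2>\beta)\le2^{-t}$ under every law in the model. Define
$$\Omega_{n,t}=\sup\Big\{\min_{1\le i<j\le M}\|f_i-f_j\|_2:\ M\ge2,\ f_0,\dots,f_M\in\mathcal F,\ n\max_i\|f_i-f_0\|_r^\kappa\le\log M+t\Big\}.$$

**Theorem 2.** In both models, for $3\le t\le n$,
$$c\,(\log n)^{-1/\kappa}\,\Omega_{n,t}\le R_{n,t}\le C\,(\log n)^{1/2+1/\kappa}\,\Omega_{n,t},$$
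where $c,C>0$ depend only on $p$ and $v$. If $\|\cdot\|_2$ is replaced in both definitions by any norm on the span of $\mathcal F$ in $L_2(\mu)$, the same holds with upper factor $2^{C\sqrt{\log n}}$.

No formula using only the $L_2$ geometry of $\mathcal F$ can do this. Let $\mu(S)=n^{-1/\kappa}$. The segments $\{u\sqrt{\mu(S)}\}$ and $\{u\mathbf 1_S\}$, $0\le u\le1$, are isometric in $L_2$. Yet in model U they have $\Omega_{n,3}\asymp n^{-1/\kappa}$ and $\Omega_{n,3}\asymp n^{-1/(2\kappa)}$, respectively.

### When Huber regression is optimal

We now take the setting of [1]. The design is unknown and $\mathbb E|Y|^p\le v^p$. The function $f^\star$ lies in a class $\mathcal H$ of $[-1,1]$-valued functions, compact in sup-norm and not necessarily convex. Its sup-norm covering numbers satisfy
$$\log\mathcal N_\infty(\mathcal H,\eta)\le A\eta^{-q}\qquad(\eta>0).\tag{1}$$
The Huber estimator $\hat f_\sigma$ minimizes $\sum_i\ell_\sigma(Y_i-f(X_i))$ over $\mathcal H$. Here $\ell_\sigma(y)=y^2$ for $|y|\le\sigma$, and $\ell_\sigma(y)=2\sigma|y|-\sigma^2$ otherwise.

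**Theorem 3.** The following hold with constants depending only on $p,q,v,A$. When $q=\kappa$, both upper bounds have an extra factor $\log 2n$.

(a) An explicit estimator satisfies $\mathbb E\|\hat f-f^\star\|_2^2\le Cn^{-\min\{1/\kappa,\ 2/(\kappa+q)\}}$. For each $n$, there are a convex class satisfying (1) and a design on which every estimator has worst-case risk of at least this order.

(b) If $\sigma\ge n^{1/p}$, then $\mathbb E\|\hat f_\sigma-f^\star\|_2^2\le Cn^{-1/\max\{\kappa,q\}}$.

(c) Let $q>\kappa$. For each $n$, there are a convex class satisfying (1) and an admissible law such that $\inf_{\sigma>0}\|\hat f_\sigma-f^\star\|_2^2\ge cn^{-1/q}$, with probability tending to one as $n\to\infty$.

Thus the exponent $1/(\kappa(1+q))$ of [1] improves to $1/\max\{\kappa,q\}$, and no tuning improves it further. Huber regression attains the minimax exponent under (1) exactly when $q\le\kappa$.

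**Scope.** Theorems 1 and 2 are the main results. Their estimators come from a minimax theorem, and we make no claim of computational efficiency. In Theorem 2 the estimator may depend on $\mu,p,v,t$. Part (b) of Theorem 3 is standard chaining, and the same exponents occur for least squares in [5].

## 3. Proof of Theorem 1

### The lower bound

**Lemma 4 (Fano).** Let $M\ge2$ laws $\mathbb P_i$ satisfy $\mathrm{KL}(\mathbb P_i\|\mathbb Q)\le\frac14\log M$ for some $\mathbb Q$. Suppose their targets are pairwise at least $\delta$ apart. Then, under some $\mathbb P_i$, any given estimator errs by at least $\delta/2$ with probability greater than $1/8$.

*Proof.* Otherwise, nearest-point decoding recovers a uniform index with error probability at most $1/8$. The binary entropy of $1/8$ is less than $0.55$. Fano's inequality then gives $\frac34\log M\le0.55+\frac18\log M$, which is false. ∎

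Shrink a configuration towards $\theta_0$ by a factor $a\ge1$. This divides its separation by $a$ and, by convexity, divides its divergences by at least $a$. Taking $a=4$ in Lemma 4 gives $R_n\ge\omega_n/64$. Allowing real sample sizes in the definition of $\omega_n$, the same operation gives
$$\omega_{n/a}\le a\,\omega_n.\tag{2}$$

### The upper bound

We give a Bayesian statistician a *hint*: an approximation of the target, described by $k$ bits. After about $n$ further observations, the hint changes the predictive distribution by only about $k/n$ in divergence. By convexity, both predictive distributions belong to the model. The definition of $\omega_n$ then lets us replace the hint by a much shorter one. We repeat until no hint is needed.

The use of predictive distributions goes back to [11]. Conditioning on a coarse function of the parameter, and using convexity to remain in the model, appears in [17, 18]. The treatment of rare events follows Marton [19]. The new step is the repeated compression of the hint, with errors that add in squares.

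Let $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $h^2\le\mathrm{KL}$. We treat two cases together:

- (i) $D(\theta,\theta')=\mathrm{KL}(P_\theta\|P_{\theta'})$ and $t=0$;
- (ii) $D(\theta,\theta')=h^2(P_\theta,P_{\theta'})/6$ and $t>0$.

Define $\omega_n(D,t)$ like $\omega_n$, with the constraint $n\max_iD(\theta_i,\theta_0)\le\log M+t$.

**Proposition 5.** Consider a dominated convex model and integers $n,s\ge1$, $b\ge2$. Let $\delta>\omega_n(D,t)$, and suppose that at most $2^{b^s}$ closed balls of radius $\delta$ cover $T(\Theta)$. Put $N=4bsn$. Put $\beta=5\sqrt s\,\delta$ for a Hilbertian norm, and $\beta=5\cdot2^s\delta$ otherwise. Then some estimator based on $N$ observations satisfies
$$\mathbb E_\theta\big[\|\hat T-T(\theta)\|\ \big|\ \Gamma\big]\le\beta\tag{3}$$
for every $\theta$ and every event $\Gamma$ with $P_\theta^{\otimes N}(\Gamma)\ge2^{-t}$.

In case (i) this gives $R_N\le\beta$. In case (ii) it shows that the error exceeds $\beta$ with probability less than $2^{-t}$.

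*Proof.* **Step 1: reduction to a finite prior.** Let $w_1,w_2,\dots$ be the finitely many centers of the cover. Randomized rules $\varphi=(\varphi_a)$ for choosing a center form a convex, weak-* compact subset of a finite product of $L_\infty$ spaces. For each admissible pair $(\theta,\Gamma)$, the conditional risk is affine and weak-* continuous in $\varphi$.

Fan's minimax theorem [20] allows us to exchange min and sup for a bi-affine function on a product of convex sets, provided that the minimizing set is compact and the function is continuous in that variable. It therefore suffices to achieve Bayes risk at most $\beta$ for each finitely supported prior on pairs $(\theta,\Gamma)$. The resulting minimax rule gives (3) for $\hat T=\sum_a\varphi_aw_a$, by convexity of the norm.

Fix such a prior. Let $I$ be the random index of the pair $(\theta^I,\Gamma^I)$. Given $I$, draw $Z^N=(Z_1,\dots,Z_N)$ from $P_{\theta^I}^{\otimes N}(\cdot\mid\Gamma^I)$. Put $V=T(\theta^I)$. All random vectors below are bounded and lie in one finite-dimensional space.

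**Step 2: a short hint has little predictive value.** A *hint at time $u_0$* is a random vector $W$ that is a function of $(I,Z^{u_0})$. Given $Z^{u_0}$, it takes finitely many values. Its *size* is $k=H(W\mid Z^{u_0})$. For $u\ge u_0$, define
$$\theta_{u,W}=\mathbb E[\theta^I\mid Z^u,W],\qquad \bar\theta_u=\mathbb E[\theta^I\mid Z^u].$$
These are finite convex combinations, so they belong to $\Theta$. We claim that
$$\sum_{u=u_0}^{N-1}\mathbb E\,D(\theta_{u,W},\bar\theta_u)\le k+t.\tag{4}$$

Let $Q_{u,I}$, $Q_{u,W}$ and $Q_u$ be the laws of $Z_{u+1}$ given $(Z^u,I)$, $(Z^u,W)$ and $Z^u$, respectively. Then
$$\sum_{u=u_0}^{N-1}\mathbb E\,\mathrm{KL}(Q_{u,W}\|Q_u)=\sum_{u=u_0}^{N-1}\big[H(W\mid Z^u)-H(W\mid Z^{u+1})\big]\le k.$$
In case (i) the observations are i.i.d. given $I$. Hence $Q_{u,W}=P_{\theta_{u,W}}$ and $Q_u=P_{\bar\theta_u}$, which proves (4).

In case (ii), the chain rule gives
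$$\sum_{u=0}^{N-1}\mathbb E\,\mathrm{KL}(Q_{u,I}\|P_{\theta^I})=\mathbb E\log\frac1{P_{\theta^I}^{\otimes N}(\Gamma^I)}\le t.$$
By joint convexity of KL, the sums of $\mathbb E\,\mathrm{KL}(Q_{u,W}\|P_{\theta_{u,W}})$ and of $\mathbb E\,\mathrm{KL}(Q_u\|P_{\bar\theta_u})$ are each at most $t$. The triangle inequality for $h$ gives $\sum_u\mathbb E\,h^2(P_{\theta_{u,W}},P_{\bar\theta_u})\le3(k+2t)$, and (4) follows.

Suppose that $u_0+2bn\le N$. By (4), there is a deterministic time $u\in[u_0,u_0+2bn)$ at which
$$K:=nD(\theta_{u,W},\bar\theta_u)\quad\text{satisfies}\quad\mathbb EK\le\frac{k+t}{2b}.\tag{5}$$
Fix this $u$ and put $U=T(\theta_{u,W})=\mathbb E[V\mid Z^u,W]$.

**Step 3: compressing the hint.** Let $J=\lfloor K\rfloor+1$. Condition on $Z^u$. This fixes $\bar\theta_u$ and leaves finitely many possible values of $(U,J)$.

For each $j\ge1$, choose a maximal $\delta$-separated subset of the values of $U$ that occur with $J=j$. Choosing greedily, in the order of the prior's indices, makes this measurable. The subset has fewer than $2^j$ points. Indeed, $2^j$ such points would come from parameters with $nD(\cdot,\bar\theta_u)<j$, contradicting $\delta>\omega_n(D,t)$.

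Let $W'$ be the first point of the $J$-th subset within distance $\delta$ of $U$. It is a function of $(Z^u,W)$, so it is a hint at time $u$. Comparison with the distribution $(2^{-j})_{j\ge1}$ gives $H(J)\le\mathbb EJ$. Therefore
$$H(W'\mid Z^u)\le H(J)+\mathbb EJ\le2\,\mathbb EJ\le\frac{k+t}b+2.\tag{6}$$

Both $W$ and $W'$ are functions of $(Z^u,W)$. For a Hilbertian norm, $V-U$ is orthogonal to all such functions, so
$$\mathbb E\|V-U\|^2\le\mathbb E\|V-W\|^2,\qquad \mathbb E\|V-W'\|^2\le\mathbb E\|V-U\|^2+\delta^2.\tag{7}$$
For a general norm, the identity $V-U=(V-W)-\mathbb E[V-W\mid Z^u,W]$ gives
$$\mathbb E\|V-U\|\le2\,\mathbb E\|V-W\|,\qquad\mathbb E\|V-W'\|\le\mathbb E\|V-U\|+\delta.\tag{8}$$

**Step 4: iteration.** Start at time $0$ with a center $W_0$ within distance $\delta$ of $V$. Its size is at most $b^s$. Apply Steps 2 and 3 a total of $s$ times. By (6) and induction, $W_j$ has size at most $b^{s-j}+t+4$.

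Thus $W_s$ is a hint of size at most $t+5$, at a time no later than $2bsn$. By (7), $\mathbb E\|V-W_s\|^2\le(s+1)\delta^2$ in the Hilbertian case. By (8), $\mathbb E\|V-W_s\|\le(2^{s+1}-1)\delta$ in general.

**Step 5: removing the hint.** Apply Step 2 to $W=W_s$, which is possible because $2b(s+1)n\le N$. Now (5) gives $\mathbb EK\le(2t+5)/4$.

Let $a=\max\{1,K/(1+t)\}$. By convexity of $D$, the two points $\bar\theta_u$ and $\bar\theta_u+(\theta_{u,W}-\bar\theta_u)/a$ form an admissible configuration with $M=2$ and center $\bar\theta_u$. Hence $\|U-T(\bar\theta_u)\|\le a\delta$, and so
$$\mathbb E\|U-T(\bar\theta_u)\|\le\tfrac94\delta.$$

Output the center nearest to $T(\bar\theta_u)$. This depends only on the data and adds at most $\delta$ to the error. By the first inequalities in (7) and (8), the Bayes risk is at most $(\sqrt{s+1}+\frac{13}4)\delta$ in the Hilbertian case and $(2^{s+2}+\frac54)\delta$ in general. Each is at most the corresponding $\beta$. ∎

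**Completion of the proof of Theorem 1.** Choose $b,s$ with $b^s\ge2^L$. If $n\ge4bs$, put $m=\lfloor n/(4bs)\rfloor$. By (2), $\omega_m\le8bs\,\omega_n$. Apply case (i) of Proposition 5 with $m$ in place of $n$, and let $\delta$ decrease to $8bs\,\omega_n$.

For a Hilbertian norm, $b=2$ and $s=L$ give $R_n\le80L^{3/2}\omega_n$. In general, $s=\lceil\sqrt L\rceil$ and $b=2^s$ give $R_n\le40s4^s\omega_n$.

If $n<4bs$, use a constant estimator. Any two laws have divergence at most $1$ from their midpoint, so $\operatorname{diam}T(\Theta)\le\omega_1\le n\omega_n$. This gives the same bounds. ∎

## 4. Proof of Theorem 2

Write $\|\cdot\|$ for the loss norm. Shrinking towards $f_0$ gives
$$\Omega_{n/a,t}\le a^{1/\kappa}\Omega_{n,t}\qquad(a\ge1).\tag{9}$$

### Upper bound

Round each response randomly to an adjacent integer, preserving its mean. This preserves $f^\star$ and replaces $v$ by $v+1$. Let $\Theta$ be the set of laws with integer responses in the model with bound $v+1$. It is convex and dominated by the product of $\mu$ and counting measure. The regression function $T(P)=f_P$ is affine because the design is fixed.

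For $P,Q\in\Theta$, put $S=(P+Q)/2$ and $g=d(P-Q)/dS$. Then
$$|g|\le2,\qquad\mathbb E_Sg^2\le4h^2(P,Q),\qquad f_P-f_Q=\mathbb E_S[Yg\mid X].$$
Apply Hölder's inequality, unconditionally in model U and conditionally on $X$ in model C. Since $\kappa\ge2$, both cases give
$$\|f_P-f_Q\|_r^\kappa\le(v+1)^\kappa\,\mathbb E_S|g|^\kappa\le(2v+2)^\kappa h^2(P,Q).\tag{10}$$

Choose $b,s$ with $b^s\ge2^\kappa n$. Any $2^{b^s}$ functions in $\mathcal F$ satisfy the constraint defining $\Omega_{n,t}$. So, for $\delta>\Omega_{n,t}$, a maximal $\delta$-separated set gives a cover by fewer than $2^{b^s}$ balls.

Suppose that $m=\lfloor n/(4bs)\rfloor\ge1$. By (9) and (10),
$$\omega_m(h^2/6,t)\le C(bs)^{1/\kappa}\Omega_{n,t}.$$
Now apply case (ii) of Proposition 5. For $L_2$ loss take $b=2$ and $s=\lceil\kappa+\log n\rceil$. For a general norm take $s=\lceil\sqrt{\kappa+\log n}\rceil$ and $b=2^s$. These choices give the stated bounds.

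If $m=0$, then $n$ is bounded in terms of $p$. A constant estimator suffices, since $\operatorname{diam}\mathcal F\le2n^{1/\kappa}\Omega_{n,t}$.

### Lower bound

As is usual in heavy-tailed lower bounds, we hide the signal in rare large responses.

**Lemma 6.** Let $|\Delta|\le1$ and let $m\ge1$ be an integer. There is a random integer $\zeta\in[-m,m]$ that satisfies the model's moment condition with $v=1$, and for which
$$\mathbb E[\zeta\mid X]=\Delta(X),\qquad\Pr(\zeta\ne0)\le2\|\Delta\|_r^\kappa+2/m.$$

*Proof.* Put $w=\|\Delta\|_1$ in model U and $w=|\Delta(X)|$ in model C. If $w=0$, set $\zeta=0$. Otherwise let $\tau=\lfloor\min(m,w^{1-\kappa})\rfloor\ge1$. Given $X$, let $\zeta=\tau\operatorname{sign}\Delta$ with probability $|\Delta|/\tau$, and let $\zeta=0$ otherwise.

Since $(\kappa-1)(p-1)=1$, we have $\mathbb E[|\zeta|^p\mid X]=\tau^{p-1}|\Delta|\le|\Delta|/w$. This gives the moment condition. Finally, integrate $|\Delta|/\tau\le2|\Delta|w^{\kappa-1}+2/m$. ∎

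Let $\lambda=\min(1,v-1)$. Choose $m=\lceil C_1n\log n\rceil$, with $C_1$ large enough that
$$\frac{6\log(4m^2)+1}m\le\frac1{4n}.$$
Take a configuration $f_0,\dots,f_M$ admissible for $\Omega_{m,t}$, with separation $\delta$. Put $k=\log M$.

*Case $k\ge t$.* Apply Lemma 6 to $\Delta_i=(f_i-f_0)/2$, and let $P_i$ be the law of $(X,f_0(X)+\lambda\zeta_i)$. These laws belong to the model. Their regression functions are $\lambda\delta/2$-separated, and $\Pr(\zeta_i\neq0)\le6k/m$.

Let $\nu$ put mass $1/(4m^2)$ on each nonzero integer in $[-m,m]$, and the remaining mass on $0$. Let $Q$ be the law of $(X,f_0(X)+\lambda\zeta)$, with $\zeta\sim\nu$ independent of $X$. Then
$$\mathrm{KL}(P_i\|Q)\le\mathbb E\log\frac1{\nu(\zeta_i)}\le\frac{6k}m\log(4m^2)+\frac1m\le\frac k{4n}.$$
Since $t\ge3$, Lemma 4 gives $R_{n,t}\ge\lambda\delta/4$.

*Case $k<t$.* Apply Lemma 6 to $\Delta=(f_2-f_1)/2$. Then $\|\Delta\|_r^\kappa\le2t/m$, so $\Pr(\zeta\ne0)\le6t/m\le t/(4n)$. The responses $f_1(X)$ and $f_1(X)+\lambda\zeta$ define two laws in the model, with regression functions at least $\lambda\delta/2$ apart.

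Their $n$-fold products have a common part of mass at least
$$(1-t/(4n))^n\ge2^{-t/2}>2\cdot2^{-t}.$$
Under one of the two laws, any given estimator therefore errs by at least $\lambda\delta/4$ with probability greater than $2^{-t}$.

In both cases $R_{n,t}\ge\lambda\delta/4$. By (9), $R_{n,t}\ge\frac\lambda4\Omega_{m,t}\ge\frac\lambda4(n/m)^{1/\kappa}\Omega_{n,t}$. ∎

## 5. Proof of Theorem 3

Write $P_n$ for the empirical measure. Let $k\ge1$, and consider at most $2^k$ functions $\phi$ with $|\phi|\le G$. Then
$$\mathbb E\max_\phi|(P_n-P)\phi|\le C\,(PG^p)^{1/p}(k/n)^{1/\kappa}.\tag{11}$$
To see this, normalize $PG^p=1$ and put $\tau=(n/k)^{1/p}$. The part where $G>\tau$ contributes at most $2\tau^{1-p}$. By Bernstein's inequality and a union bound, the rest contributes at most $C(\sqrt{\tau^{2-p}k/n}+\tau k/n)$. Each term has order $(k/n)^{1/\kappa}$.

For $j\ge0$, let $a_j=2^{-j}$. Let $\mathcal H_j\subset\mathcal H$ be a minimal sup-norm $a_j$-net, and let $\pi_jf$ be a nearest point to $f$ in it. Put
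$$\Sigma_J=n^{-1/\kappa}\sum_{j=0}^J2^{j(q/\kappa-1)}.$$

**(a), upper bound.** We use a multiscale version of Yatracos's minimum distance method [21]. For $g,g'\in\mathcal H_j$, define
$$\phi^j_{g,g'}(x,y)=\big[(y-g'(x))\operatorname{sign}(g-g')(x)-a_j\big]\,\mathbf 1\{|g-g'|(x)>3a_j\}.$$
Let $S_j(f)=\max_{g\in\mathcal H_j}P_n\phi^j_{g,\pi_jf}$, and let $\hat f$ minimize $\sum_{j\le J}a_jS_j(f)$ over $\mathcal H$. This is a finite minimization, because the objective depends only on $(\pi_jf)_{j\le J}$. Put $\xi_j=\max_{g,g'}|(P_n-P)\phi^j_{g,g'}|$.

Since $\|f^\star-\pi_jf^\star\|_\infty\le a_j$, we have $P\phi^j_{g,\pi_jf^\star}\le0$ for all $g$. Thus $S_j(f^\star)\le\xi_j$.

For any $f$, take $g=\pi_jf^\star$ and $g'=\pi_jf$. The conditional mean of $\phi^j_{g,g'}$ is at least $a_j$ on $\{|g-g'|>3a_j\}$ and zero elsewhere. This set contains $\{|f-f^\star|>5a_j\}$, so
$$S_j(f)\ge a_j\,\mu(|f-f^\star|>5a_j)-\xi_j.$$
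By the definition of $\hat f$,
$$\sum_{j\le J}a_j^2\,\mu(|\hat f-f^\star|>5a_j)\le2\sum_{j\le J}a_j\xi_j.$$
For $0\le u\le2$, we have $u^2\le25a_J^2+100\sum_{j\le J}a_j^2\mathbf 1\{u>5a_j\}$. Using (11) with $G=|y|+2$, we obtain
$$\mathbb E\|\hat f-f^\star\|_2^2\le C(4^{-J}+\Sigma_J).$$
Take $2^J\asymp n^{1/(\kappa+q)}$.

**(a), lower bound.** A cube of side $a$ in $\ell_\infty^d$ splits into $\lceil a/\eta\rceil^d$ sets of diameter at most $\eta$. Its entropy is therefore at most $C_qd(a/\eta)^q$.

Let $\mu$ put mass $m/d$ on each of $1,\dots,d$, and mass $1-m$ on $0$. Let $\mathcal H=\{f:f(0)=0,\ 0\le f\le a\}$, with $a=cd^{-1/q}$. For small $c\le1/2$, condition (1) holds.

Put $\tau=(am)^{1-\kappa}$. For $\theta\in\{0,1\}^d$, given $X=i\ge1$, let $Y=\tau$ with probability $\theta_ia/\tau$. In all other cases let $Y=0$. Then $f^\star(i)=a\theta_i$ and $\mathbb E|Y|^p\le1$.

Changing one coordinate of $\theta$ changes the law of the sample by at most $n(am)^\kappa/d$ in total variation. This is at most $1/2$ for both of the choices
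$$(d,m)=(1,n^{-1/\kappa}),\qquad(d,m)=(\lceil n^{q/(\kappa+q)}\rceil,1).$$
Assouad's lemma gives squared risk at least $a^2m/16$. The two choices yield the orders $n^{-1/\kappa}$ and $n^{-2/(\kappa+q)}$.

**(b).** Write $\ell_f=\ell_\sigma(y-f(x))$. The bound $|\ell_\sigma'(y)-2y|\le2|y|^p\sigma^{1-p}$ gives the comparison inequality of [1]:
$$\big|P(\ell_f-\ell_{f^\star})-\|f-f^\star\|_2^2\big|\le C\sigma^{1-p}\le Cn^{-1/\kappa}.$$
Also $|\ell_f-\ell_g|\le2(|y|+1)\|f-g\|_\infty$. Telescope along $f^\star,\pi_0f,\dots,\pi_Jf,f$, and apply (11) to every link except the last. This gives
$$\mathbb E\sup_f|(P_n-P)(\ell_f-\ell_{f^\star})|\le C(2^{-J}+\Sigma_J).$$
Take $2^J\asymp n^{1/q}$ and use $P_n\ell_{\hat f_\sigma}\le P_n\ell_{f^\star}$.

**(c).** The construction is in the spirit of Birgé and Massart [22]. Let $X$ be uniform on $\{1,\dots,n\}$, and let $Y$ be an independent random sign, so that $f^\star=0$. Put $a=cn^{-1/q}$, $b=\sqrt a/3$ and
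$$\mathcal H=\{ub+g:\ 0\le u\le1,\ \|g\|_\infty\le ua\}.$$
This class is convex and lies in the sum of a segment and a cube. The cube estimate above gives (1) for small $c$.

Let $\gamma=\min(\sigma,1)$. For $y=\pm1$ and $|w|\le1/2$,
$$0\le\ell_\sigma(y-w)-\ell_\sigma(y)+2\gamma yw\le2\gamma w^2.$$
Indeed, the middle expression vanishes if $\sigma\le1/2$, and it always lies in $[0,w^2]$. For large $n$, the objective $\Lambda(f)=P_n(\ell_f-\ell_{f^\star})/(2\gamma)$ therefore satisfies, for every $\sigma$,
$$-P_n[Yf]\le\Lambda(f)\le-P_n[Yf]+(a+b)^2.$$

Let $s_x=\sum_{i:X_i=x}Y_i$ and $S=n^{-1}\sum_x|s_x|\le1$. Counting points observed exactly once gives $\mathbb ES\ge1/e$. By bounded differences, $S\ge1/3$ with probability tending to one.

Compare any minimizer $ub+g$ with the function $x\mapsto b+a\operatorname{sign}s_x$. This gives
$$u\,(a+b|P_nY|)\ge aS-b|P_nY|-(a+b)^2.$$
Here $b|P_nY|=o_P(a)$ and $(a+b)^2=a/9+o(a)$. With probability tending to one, every minimizer for every $\sigma$ therefore has $u\ge1/5$. It is then at least $(b-a)/5\ge b/10$ everywhere, so its squared error is at least $a/900$. ∎

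## 6. Three examples

### Lipschitz regression

Let $\mathcal F$ consist of the 1-Lipschitz functions $[0,1]^d\to[-1,1]$, with uniform design. In model U, up to logarithmic factors and constants depending on $d,p,v$,
$$R_{n,3}^2\ \text{ is of order }\ n^{-\frac{d+2}{\kappa(d+1)}}+n^{-\frac2{\kappa+d}}.$$
The dominant term changes at $p=(d+2)/(d+1)$.

By Theorem 2, it suffices to evaluate $\Omega_{n,3}$. One cone of width and height of order $n^{-1/(\kappa(d+1))}$, paired with zero, gives the first term as a lower bound. A Varshamov–Gilbert family of sums of disjoint cones, of width and height of order $n^{-1/(\kappa+d)}$, gives the second.

For the upper bound, take an admissible configuration with separation $\delta$. Put $k=\log M$ and $\rho=((k+3)/n)^{1/\kappa}$. The classical entropy bound $\log\mathcal N_\infty(\mathcal F,\eta)\le C\eta^{-d}$ gives $\delta\le Ck^{-1/d}$. We may therefore assume $k\le n^{d/(\kappa+d)}$.

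Average each $f_i-f_0$ over cubes of side $1/m$, and round towards zero to a multiple of $1/m$. The error is $O(1/m)$ in sup-norm and at most $2\rho$ in $L_1$. There are at most $(2m^d+1)^{\rho m^{d+1}}$ possible results. For $m=\lfloor(k/(4\rho\log n))^{1/(d+1)}\rfloor$ this is less than $M$, so two results coincide. Hence
$$\delta^2\le\frac{C\rho}{m+1}\le C\rho^{\frac{d+2}{d+1}}\Big(\frac{\log n}k\Big)^{\frac1{d+1}}.$$
If $m=0$, this follows directly from $\delta^2\le4\rho$. Up to constants the right side is a power of $k$. Evaluating it at $k=1$ and $k=n^{d/(\kappa+d)}$ gives the two terms.

### Gaussian inverse problems over any convex set

Observe $Y\sim N(Ax,\mathrm{Id})$, where $x$ lies in a compact convex set $\mathcal K\subset\mathbb R^d$. We estimate $Bx$ in Euclidean norm, for arbitrary matrices $A,B$. Define $\omega$ like the Fano radius, with the constraint $\|A(x_i-x_0)\|_2^2\le\log M$. Define $L$ from the covering number of $B\mathcal K$ at radius $\omega$. Then the minimax risk satisfies
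$$\omega/32\le R\le29\,L\,\omega.$$
Unlike [15], this needs no structure beyond convexity, but it does not give an efficient estimator.

For the lower bound, shrink by a factor $2$ and apply Lemma 4. For the upper bound, choose $n$ so that $N=8Ln\ge\operatorname{diam}(A\mathcal K)^2$. Let $\Theta$ consist of the finitely supported probability measures $\theta$ on $\mathcal K$, with means $x_\theta$. Put
$$P_\theta=\int N(Ax,N\,\mathrm{Id})\,d\theta(x),\qquad T(\theta)=Bx_\theta.$$
Each $P_\theta$ is sub-Gaussian about its mean, with variance proxy $2N$. The variational formula for KL gives $\mathrm{KL}(P_\theta\|P_{\theta'})\ge\|A(x_\theta-x_{\theta'})\|_2^2/(4N)$. Hence $\omega_n\le\sqrt{32L}\,\omega$.

Proposition 5, with $b=2$ and $s=L$, gives risk at most $29L\omega$ from $N$ observations. When $\theta$ is a point mass, their average is sufficient and has the law of $Y$.

### A logarithmic factor in Theorem 1 is necessary

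Let $n\ge2$, $\Theta=[-1,1]^n$ and $T(\theta)=(\theta_i/\sqrt i)_{i\le n}\in\ell_2^n$. One observation is a uniform index $i$ together with a sign of mean $\theta_i$. All divergences from $P_0$ are at most $1$, so $L=O(\log n)$.

Under the uniform prior on $\{\pm1\}^n$, symmetry shows that the posterior expected error is at least $(\sum_{i\text{ unseen}}1/i)^{1/2}$. Each index is unseen with probability at least $1/4$. Thus $R_n\ge\frac14(\sum_{i\le n}1/i)^{1/2}$.

On the other hand, $\omega_n\le43$. Take an admissible configuration and put $k=\lceil\log M\rceil\le\frac43\log M$. Pinsker's inequality places its parameters in a Euclidean ball of radius $\sqrt{2k}$. Coordinates beyond $k$ therefore contribute at most $2\sqrt2$ to distances between targets.

The first $k$ coordinates of the targets, padded with zeros if $k>n$, lie in an ellipsoid with semi-axes $e_i=\sqrt{2k/i}$. Its $20$-neighbourhood lies in the ellipsoid with semi-axes $\sqrt{2(e_i^2+400)}$. By comparing volumes, the number of $40$-separated points is at most
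$$2^{k/2}\prod_{i\le k}(1+e_i^2/400)^{1/2}\le2^{k/2}e^{3k/20}<2^{3k/4}\le M.$$
So $\omega_n\le40+2\sqrt2$, and $R_n\ge c\sqrt L\,\omega_n$. The best power of $L$ in Theorem 1 thus lies between $1/2$ and $3/2$. We do not determine it.
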